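\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\keywords{Spectral multipliers, Laguerre expansions, harmonic oscillator, radial Fourier multipliers, vector-valued inequalities, mixed norm spaces}
\subjclass[2020]{Primary: 42C10, 42B15. Secondary: 42B35, 33C45}

\begin{document}

\title[Multipliers on mixed norm spaces]{A characterization of Hermite and radial Fourier multipliers on mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions of the harmonic oscillator that are bounded from the radial-angular space $L^{p,2}(\R^n)$ into $L^{q,2}(\R^n)$, for $n\ge4$ and $1<p\le q<2n/(n+1)$: it is enough to test the operator on Gaussians and on Gaussians multiplied by a coordinate. We prove the corresponding result for radial Fourier multipliers for all $n\ge3$. This is the mixed norm version of the radial multiplier conjecture. The exponent $2n/(n+1)$ is optimal in both theorems. As an application, every Laguerre multiplier in this range has a vector-valued extension with respect to the type parameter.
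\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to decide which functions of the harmonic oscillator, and of the Laplacian, are bounded on the spaces $L^{p,2}(\R^n)$ of functions that are $L^p$ in the radius and $L^2$ in the angle. For the oscillator, an expansion in spherical harmonics turns this into a question about inequalities of the form
\begin{equation}\label{eq:intro}
\Big\|\Big(\sum_j|r^{j}m(L_{\alpha+j})(r^{-j}f_j)|^2\Big)^{1/2}\Big\|_{L^q(r^{2\alpha+1}dr)}
\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(r^{2\alpha+1}dr)},
\end{equation}
where $L_\alpha$ is the Laguerre operator of convolution type and $\alpha=n/2-1$.

Let us recall what is known. \'O. Ciaurri and L. Roncal \cite{CR} proved \eqref{eq:intro} for the fractional integrals $m(E)=E^{-\sigma}$, in the sharp range of exponents, by dominating all the kernels by one positive kernel. Mixed norm estimates were later obtained for Riesz transforms \cite{CR2}, for smooth multipliers \cite{LT} and for Ces\`aro means \cite{BRT}. These results concern particular operators or give sufficient conditions. Even for a single Laguerre expansion, the necessary and the sufficient conditions that we know of for $p>1$ do not match; see \cite{GT,Than}, and \cite{SST} for recent work on Bochner--Riesz means.

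For the Laplacian, mixed norm estimates go back to J. L. Rubio de Francia \cite{Rubio}, A. C\'ordoba \cite{Cor} and G. Mockenhaupt \cite{Moc}; see also \cite{CRS,CL}. D. M\"uller and A. Seeger \cite{MS} proved local smoothing estimates and multiplier theorems of H\"ormander type in these spaces. G. Garrig\'os and Seeger \cite{GS} discovered that, for $1<p<2n/(n+1)$, a radial multiplier is bounded on \emph{radial} $L^p$ functions as soon as it is bounded on the dilates of one test function. The radial multiplier conjecture asserts that the same test gives boundedness on $L^p(\R^n)$. Y. Heo, F. Nazarov and Seeger \cite{HNS} proved it for $n\ge4$ and $p<2(n-1)/(n+1)$, and L. Cladek \cite{Cla} obtained results for compactly supported multipliers when $n=3,4$. As far as we know, the conjecture is open for every $n\ge3$. The recent local smoothing theorem in $\R^3$ \cite{OAI} allows a small loss of regularity, and a characterization allows none.

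Boundedness on $L^p(\R^n)$ implies boundedness on $L^{p,2}(\R^n)$, which implies boundedness on radial functions. We prove that the second implication can be reversed in the whole range $1<p<2n/(n+1)$ for $n\ge3$, and that it cannot be reversed for $2n/(n+1)<p<2$. For the harmonic oscillator we obtain a characterization in the same optimal range when $n\ge4$. It appears to be new even for radial functions. Our results do not cover $n=2$, and for the oscillator in $\R^3$ we reach the exponent $4/3$ rather than $3/2$.

The kernels of general multipliers oscillate, so the pointwise method of \cite{CR} is not available. We regard $m(H)f$ as a bilinear expression in $f$ and in the kernel of $m(H)$ at the origin. We decompose both functions into dyadic annuli, and we gain a power of the smaller of the two radii. As in the Fefferman--Stein argument \cite{Fef}, the gain comes from an $L^2$ estimate and H\"older's inequality. That argument loses near the turning points of the radial equations, which move with the degree of the harmonic. We avoid the loss by localizing each wave on an interval proportional to its radial velocity. The classical commutation relations of $\mathfrak{sl}_2$ make this possible, uniformly in the degree.

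Section \ref{sec:main} contains the statements, and Section \ref{sec:app} the application to Laguerre expansions. The characterizations are proved in Section \ref{sec:proof} and their sharpness in Section \ref{sec:sharp}. The proofs of four technical lemmas are postponed to Section \ref{sec:tech}.

\section{Definitions and main results}\label{sec:main}

Throughout, $n\ge3$, $\alpha=n/2-1$ and $d\mu(r)=r^{n-1}dr$. For $f$ on $\R^n$ we put
\[
\av f(r)=\Big(\int_{\mathbb S^{n-1}}|f(r\theta)|^2\,d\theta\Big)^{1/2},\qquad \|f\|_p=\|\av f\|_{L^p(d\mu)}.
\]
Thus $\|f\|_p$ is the norm of $L^{p,2}=L^{p,2}(\R^n)$. We also regard $\av f$ as a radial function on $\R^n$. Let
\[
H_\omega=-\Delta+\omega^2|x|^2,\qquad \omega\ge0.
\]
The test functions for the harmonic oscillator $H_1$ and for the Laplacian $H_0$ are
\[
\mathcal G_1=\{e^{-s|x|^2},\ x_1e^{-s|x|^2}:s>1/2\},\qquad \mathcal G_0=\{e^{-s|x|^2}:s>0\}.
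\]
In the following statements $m$ is a bounded Borel function on $[0,\infty)$, and $C$ depends only on $n$, $p$ and $q$.

\begin{thm}\label{th:osc}
Let $n\ge4$ and $1<p\le q<\frac{2n}{n+1}$, or $n=3$ and $1<p\le q<\frac43$. Then
\[
\|m(H_1)\|_{L^{p,2}\to L^{q,2}}\le C\sup_{g\in\mathcal G_1}\frac{\|m(H_1)g\|_q}{\|g\|_p}.
\]
In particular, $m(H_1)$ is bounded if and only if the supremum is finite.
\end{thm}

\begin{thm}\label{th:lap}
Let $n\ge3$ and $1<p\le q<\frac{2n}{n+1}$. Then
\[
\|m(H_0)\|_{L^{p,2}\to L^{q,2}}\le C\sup_{g\in\mathcal G_0}\frac{\|m(H_0)g\|_q}{\|g\|_p}.
\]
In particular, a radial Fourier multiplier is bounded from $L^{p,2}$ into $L^{q,2}$ if and only if its restriction to radial functions is bounded from $L^p$ into $L^q$.
\end{thm}

\begin{rem}
Duality gives characterizations for the conjugate exponents. The odd functions in $\mathcal G_1$ are needed because radial functions see only every second eigenvalue of $H_1$.
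\end{rem}

The exponent $2n/(n+1)$ cannot be increased.

\begin{thm}\label{th:sharp}
\begin{enumerate}[(i)]
\item If $\frac{2n}{n+1}\le p=q\le2$, the inequality in Theorem \ref{th:osc} fails for every $C$.
\item If $\frac{2n}{n+1}<p<2$, there is a radial Fourier multiplier that is bounded on radial $L^p$ functions and unbounded on $L^{p,2}$.
\end{enumerate}
\end{thm}

\section{An application of Theorem \ref{th:osc}}\label{sec:app}

The Laguerre operator $L_\alpha=-\frac{d^2}{dr^2}-\frac{2\alpha+1}{r}\frac d{dr}+r^2$ has eigenfunctions $L_k^\alpha(r^2)e^{-r^2/2}$ and eigenvalues $4k+2\alpha+2$. The next result describes its multipliers and shows that all of them have vector-valued extensions.

\begin{thm}
Let $\alpha\in\{1,\frac32,2,\dots\}$, $1<p\le q<\frac{4(\alpha+1)}{2\alpha+3}$, and let $m$ be bounded. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item For $0<t<1$,
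\[
\Big\|\sum_{k\ge0}m(4k+2\alpha+2)\,t^kL_k^\alpha(r^2)e^{-r^2/2}\Big\|_{L^q(d\mu)}\le C(1-t)^{-(\alpha+1)/p'}.
\]
\item The operator $m(L_\alpha)$ is bounded from $L^p(d\mu)$ into $L^q(d\mu)$.
\item For all sequences $\{f_j\}$,
\[
\Big\|\Big(\sum_{j\ge0}|r^{2j}m(L_{\alpha+2j})(r^{-2j}f_j)|^2\Big)^{1/2}\Big\|_{L^q(d\mu)}
\le C\Big\|\Big(\sum_{j\ge0}|f_j|^2\Big)^{1/2}\Big\|_{L^p(d\mu)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The series in (a) is the image under $m(L_\alpha)$ of
\[
(1-t)^{-\alpha-1}\exp\Big(-\frac{1+t}{2(1-t)}r^2\Big),
\]
whose norm in $L^p(d\mu)$ is comparable to $(1-t)^{-(\alpha+1)/p'}$. Hence (c) implies (b), and (b) implies (a).

Assume (a), take $n=2\alpha+2$, and redefine $m$ to be zero at the eigenvalues $4k+n+2$. Then $m(H_1)$ annihilates odd functions, so the supremum in Theorem \ref{th:osc} is finite. If $\mathcal Y$ is a spherical harmonic of degree $2j$, then $m(H_1)(f\mathcal Y)=r^{2j}m(L_{\alpha+2j})(r^{-2j}f)\,\mathcal Y$. Choosing one normalized harmonic of each even degree, we obtain (c).
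\end{proof}

\section{Proof of Theorems \ref{th:osc} and \ref{th:lap}}\label{sec:proof}

A dilation by $2^j$ transforms $4^{-j}H_1$ into $H_{4^{-j}}$, and $4^{-j}H_0$ into $H_0$. We therefore begin with estimates for $H=H_\omega$ that are uniform in $0\le\omega\le1$. We write
\[
\tau(p)=\frac1p-\frac12,\qquad c_0=10^{-3}.
\]

Let $\{\mathcal Y_k\}$ be an orthonormal basis of spherical harmonics that contains a multiple of $\theta_1$. The \emph{components} $f_k$ of $f$ are defined by $f=r^{-(n-1)/2}\sum_kf_k(r)\mathcal Y_k$. On $f_k$, the operator $H$ acts as $-\partial_r^2+V_k$, where
\[
V_k(r)=\omega^2r^2+\frac{\nu_k^2-1/4}{r^2},\qquad \nu_k=\alpha+\deg\mathcal Y_k\ge\frac12.
\]
Each $V_k$ is convex. We shall use the unweighted norms
\[
|f|_p=\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p(dr)},\qquad\text{so that}\quad \|f\|_p=|r^{(n-1)\tau(p)}f|_p.
\]

If $\omega>0$, we fix $\iota\in\{0,1\}$, put $\nu=\alpha+\iota$, and consider only functions with $f(-x)=(-1)^\iota f(x)$. Their spectrum lies in
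\[
\Sigma=\{\omega(4i+2\nu+2):i=0,1,\dots\},
\]
and we give each point of $\Sigma$ mass $4\omega$. We let $e_{k,E}$ be $(4\omega)^{-1/2}$ times a real normalized eigenfunction of $-\partial_r^2+V_k$ with eigenvalue $E$, or zero if there is none.

If $\omega=0$, we take $\iota=0$ and $\nu=\alpha$, and we impose no parity. Now $\Sigma=(0,\infty)$ with Lebesgue measure, and $e_{k,E}(r)=(r/2)^{1/2}J_{\nu_k}(r\sqrt E)$. In both cases
\begin{equation}\label{eq:planch}
\|m(H)f\|_2=\|m\widehat f\,\|_{L^2(\Sigma)},\qquad\text{where}\quad
\widehat f(E)=\Big(\sum_k\Big|\int_0^\infty f_ke_{k,E}\,dr\Big|^2\Big)^{1/2}.
\end{equation}

By a \emph{profile} we mean a function $K\in L^2(\R^n)$ that is $x_1^\iota$ times a radial function. Let $\delta_0$ be the Dirac mass at the origin and $\delta_1=\partial_1\delta_0$. For each profile there is a unique function $m_K$ on $\Sigma$ with $K=m_K(H)\delta_\iota$. We extend $m_K$ by zero and put
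\[
K\star f=m_K(H)f.
\]
For $\omega=0$ this is the usual convolution. For $\omega=1$ and radial functions it is the Laguerre convolution \cite{GM}. A function of $H$ applied to $K\star f$ may be moved onto either factor. From $L_i^\nu(0)=\binom{i+\nu}{i}$ if $\omega>0$, and from polar coordinates if $\omega=0$, we have
\begin{equation}\label{eq:mK}
|m_K(E)|\simeq E^{-\nu/2}\widehat K(E),\qquad E\in\Sigma.
\end{equation}

The next four lemmas are proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:eigen}
For all $k$, $E$ and $r$ we have $|e_{k,E}(r)|\le C|E-V_k(r)|^{-1/4}$, with an absolute constant $C$.
\end{lem}

We combine it with the following observation. If $V$ is convex and $|V'|\ge\gamma$ on a set $A$ of measure at most $L$, then $|\{r\in A:|E-V(r)|\le t\}|\le4t/\gamma$. Therefore
\begin{equation}\label{eq:sublevel}
\big\||E-V|^{-1/4}\big\|_{L^{p'}(A)}\lesssim L^{1/p'}(L\gamma)^{-1/4},\qquad \tfrac43<p\le2.
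\end{equation}

\begin{lem}\label{lem:restr}
Let $u$ be supported in $|x|\le R$. Then $\widehat u(E)\lesssim E^{-1/4}R^{1/p'}|u|_p$ in each of the following cases:
\begin{enumerate}[(i)]
\item $p=2$;
\item $\frac43<p\le2$, and either $u$ is a profile or $\omega^2R^2\le E/16$;
\item $1\le p\le2$, $\omega=0$, and $u$ is a profile.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:support}
Let $K$ be a profile and $f\in L^2$, both of compact support. If $x\in\operatorname{supp}(K\star f)$, then there are $y\in\operatorname{supp}f$ and $z\in\operatorname{supp}K$ such that $\big||y|-|z|\big|\le|x|\le|y|+|z|$.
\end{lem}

Put $X=|x|^2$, $D=x\cdot\nabla+n/2$ and $Y=H-2\omega^2X$. On the $k$-th component, $D=r\partial_r+\frac12$ and $Y=-\partial_r^2-rV_k'/2$. For $\omega>0$ and $m_\pm(E)=m(E\pm4\omega)$ we write
\[
m^\circ=\frac{m_++m_-}2,\qquad m'=\frac{m_+-m_-}{8\omega},\qquad m''=\frac{m^\circ-m}{8\omega^2}.
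\]
For $\omega=0$ we put $m^\circ=m$, and $m'$, $m''$ are the derivatives.

\begin{lem}\label{lem:comm}
Let $m$ be bounded, and smooth with bounded derivatives if $\omega=0$. On Schwartz functions,
\begin{equation}\label{eq:comm}
\begin{aligned}
Xm(H)&=m(H)X+4m'(H)D-4m''(H)Y,\\
Dm(H)&=m^\circ(H)D-2m'(H)Y.
\end{aligned}
\end{equation}
If $K$ is a Schwartz profile and $f$ is a Schwartz function, then
\begin{gather}
m_{XK}=-4(\nu+1)m_K'-4Em_K'',\qquad m_{DK}=-(\nu+1)m_K^\circ-2Em_K'\quad\text{on }\Sigma,\label{eq:diff}\\
X(K\star f)-(XK)\star f=m_K^\circ(H)Xf+4m_K'(H)(D+\nu+1)f.\label{eq:leib}
\end{gather}
\end{lem}

We also use some standard facts. The heat kernel of $H$ is dominated by that of $-\Delta$. Consequently, if $\zeta$ is a Schwartz function on $[0,\infty)$, the kernel of $\zeta(H)$ is bounded by a multiple of $\Phi(x-y)=(1+|x-y|)^{-n-1}$, and Mikhlin's theorem holds for $H$ on $L^p(\R^n)$, $1<p<\infty$; see \cite{Heb,DOS}. By Minkowski's inequality in $L^2(SO(n))$,
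\begin{equation}\label{eq:dom}
\av{\zeta(H)f}\lesssim\Phi*\av f.
\end{equation}

Fix $\chi\in C_c^\infty((\frac14,4))$, $\chi\ge0$, with $\sum_{j\in\mathbb Z}\chi(4^{-j}E)^3=1$ for $E>0$. Fix also
\[
\beta(E)=E^{2n}\int\rho(t)\cos(t\sqrt E)\,dt,
\]
where $\rho\ge0$ is smooth, even, nonzero and supported in $[-c_0,c_0]$. Then $\beta>0$ on $(0,4]$. By finite speed of propagation, the kernel of $\beta(H)$ is supported in $|x-y|\le c_0$. It is also bounded, so
\begin{equation}\label{eq:bern}
|\beta(H)f|_{p}\lesssim|f|_{p_1}\qquad\text{if $1\le p_1\le p$ and $f$ is supported in $|x|\ge\tfrac1{16}$}.
\end{equation}

Let $\Omega_1=\{|x|<1\}$ and $\Omega_\ell=\{\ell/2\le|x|<\ell\}$ for $\ell=2,4,8,\dots$. Put
\[
\ell_0=\min\{\ell,1/\omega\},\qquad \B(K,f)=\beta(H)^4(K\star f).
\]
We call one of the functions $K,f$ by the name $a$, and the other by the name $b$. The pair is \emph{admissible at scale $\ell$} if
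\begin{itemize}
\item $b$ is supported in $\Omega_\ell$, and $a$ is supported in $|x|\ge\ell_0/16$;
\item in the case $b=f$, either $\ell=1$ or $\omega\ell\le1/8$.
\end{itemize}
The following proposition is the main step of the proof.

\begin{prop}\label{prop:key}
For a pair admissible at scale $\ell$ and every $\eta>0$,
\begin{align}
\|\B(K,f)\|_p&\lesssim\ell^{1/2+\eta}\|a\|_p\|\beta(H)b\|_2,\qquad \tfrac43<p\le2,\label{eq:A}\\
\|\B(K,f)\|_1&\lesssim\ell^{3/4+\eta}\|a\|_1\|\beta(H)b\|_2.\label{eq:C}
\end{align}
If $\omega=0$ and $a=K$, then \eqref{eq:A} holds for $1\le p\le2$.
\end{prop}

\begin{proof}
We may assume that $\|\beta(H)b\|_2=1$, and that $a$ is bounded, has compact support and has finitely many components.

\emph{Step 1: estimates for $b$.}
Put $b_1=\beta(H)^2b$, $b_2=\beta(H)^3b$ and $\lambda=(1+\omega\ell)^{-n}$. The functions $b_1,b_2$ are smooth and supported in $|x|\le2\ell$. For each integer $N\ge1$ the operators $(\omega^2X)^NH^{-N}$ are uniformly bounded on $L^2$, by scaling to $\omega=1$. If $\ell>1$, then $\beta(H)b$ vanishes for $|x|<\ell/4$. It follows that $\|(1+H)b_1\|_2\lesssim\lambda$. Hence $b_1$, $Yb_1$, $\ell^{-1}Db_1$ and $\ell^{-2}Xb_1$ have $L^2$ norm $O(\lambda)$.

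On $\Sigma$, the functions $\beta,\beta^\circ,\beta',\beta''$ are $O(\min\{1,E\}^{2n-2})$. We apply \eqref{eq:comm} with $m=\beta$ to $b_1$, and then use \eqref{eq:planch} and Lemma \ref{lem:restr}(i). With $w(E)=1+E^{-n}$, we obtain
\begin{equation}\label{eq:small}
\|w\widehat v\|_{L^2(\Sigma)}\lesssim\lambda,\quad \|w\widehat v\|_{L^\infty(\Sigma)}\lesssim\lambda\ell^{1/2},
\qquad v\in\{b_2,\ \ell^{-1}Db_2,\ \ell^{-2}Xb_2\}.
\end{equation}

\emph{Step 2: a commutator estimate.}
If $b=K$, put $Su=b_2\star u$ and $Z=Y$. If $b=f$, put $Su=u\star b_2$ and $Z=H$; in this case $u$ is always a profile. Thus $\B(K,f)=S\beta(H)a$. By Lemma \ref{lem:support}, $S$ enlarges supports in the variable $r$ by at most $2\ell$.

Let $\mathcal N(u)$ denote either $\|\widehat u\|_{L^\infty(\Sigma)}$ or $\ell^{1/2}\|u\|_2$. For both choices, we claim that
\begin{equation}\label{eq:S}
\|Su\|_2\lesssim\lambda\mathcal N(u),\qquad
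\|(XS-SX)u\|_2\lesssim\lambda\big(\ell_0\,\mathcal N(Du)+\ell_0^2\,\mathcal N(Zu)\big),
\end{equation}
the second inequality for $u\in C_c^\infty$. The first follows from \eqref{eq:planch}, \eqref{eq:mK} and \eqref{eq:small}. For the second, note that consecutive points of $\Sigma$ are comparable and that $E^{-\nu/2}(1+E^{-2})\lesssim w(E)$.

Suppose that $b=K$, and let $m=m_{b_2}$. By \eqref{eq:diff} and \eqref{eq:small}, the functions $m$, $\ell^{-1}m'$ and $\ell^{-2}m''$ are $O(\lambda)$ in $L^2(\Sigma)$ and $O(\lambda\ell^{1/2})$ in $L^\infty(\Sigma)$. By the definition of the differences, the same holds for $\omega m'$ and $\omega^2m''$. The claim now follows from \eqref{eq:comm}.

Suppose that $b=f$, so that $\ell_0=\ell$. We have $m_u=m_{Hu}/E$, and $m_u'=-(m_{Du}+(\nu+1)m_u^\circ)/(2E)$ by \eqref{eq:diff}. We insert these expressions in \eqref{eq:leib}, and the claim follows from \eqref{eq:mK} and \eqref{eq:small}.

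In both cases $Z$ acts on the components of $u$ as $-\partial_r^2+U_k$, with
\begin{equation}\label{eq:U}
|U_k(r)|\lesssim r|V_k'(r)|+r^{-2}.
\end{equation}
When $Z=H$ this is because $V_k=rV_k'/2+2(\nu^2-\frac14)r^{-2}$ for the only component of a profile.

\emph{Step 3: decomposition according to the radial velocity.}
Let $\frac43<p\le2$ and $\tau=\tau(p)$. In this step and the next two we prove that
\begin{equation}\label{eq:flat}
|Su|_p\lesssim\lambda\ell^{1/2}\log(2\ell)\,|u|_p\qquad\text{if $u$ is supported in $|x|\ge\ell_0/20$}.
\end{equation}

Take an even function $\phi\in C_c^\infty((-c_0/2,c_0/2))$ with $\int\phi=1$ and $\int r^2\phi=0$. Write $\phi_\sigma(r)=\sigma\phi(\sigma r)$ and $\psi=\phi-\phi_{1/2}$. The moments of $\psi$ of order at most three vanish. Let $\sigma$ run through the powers of two in $[\ell_0^{-1/2},1]$, and let $\sigma_0$ be the smallest of them. Define $u^\sigma$ by its components,
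\[
u_k^\sigma=u_k\one_{\{\ell_0|V_k'|\le\sigma\}}.
\]
With convolutions taken componentwise in $r$, we have the telescoping identity
\begin{equation}\label{eq:dec}
u=\phi_{\sigma_0}*u^{\sigma_0}+\sum_{\sigma>\sigma_0}\Big(\psi_\sigma*u^{\sigma/2}+\phi_\sigma*(u^\sigma-u^{\sigma/2})\Big)+(u^1-\phi*u^1)+(u-u^1).
\end{equation}

Suppose that $s\ge\ell_0/20$ and $\ell_0|V_k'(s)|\le\sigma$, and put $J_s=[s-c_0/\sigma,s+c_0/\sigma]$. From $(r^3V_k')'=8\omega^2r^3$, $\omega\ell_0\le1$ and $\ell_0\sigma^2\ge1$, we get
\begin{equation}\label{eq:osc}
|V_k'(r)-V_k'(s)|\le\frac{\sigma}{4\ell_0},\qquad |V_k(r)-V_k(s)|\le\sigma^2,\qquad r\in J_s.
\end{equation}

\emph{Step 4: the smooth terms.}
Except for the last two, the terms in \eqref{eq:dec} have the form $h_\sigma*g$, where $|g|_p\le|u|_p$ and $\ell_0|V_k'|\le\sigma$ wherever $g_k\ne0$. There are three types:
\begin{enumerate}[(a)]
\item $h=\psi$;
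\item $h=\phi$, and $\ell_0|V_k'|>\sigma/2$ wherever $g_k\neq0$;
\item $h=\phi$ and $\sigma=\sigma_0$.
\end{enumerate}
Divide $(0,\infty)$ into intervals $I$ of length $L=\ell_0\sigma$, with centres $r_I$. Put $g_I=g\one_I$ and $F_I=S(h_\sigma*g_I)$. If $g_I\ne0$, then $1/\sigma\le L\le\ell_0\lesssim r_I$. We shall show that
\begin{equation}\label{eq:mol}
\|w_IF_I\|_2\lesssim\lambda\ell^{1/2}L^{-\tau}|g_I|_p,\qquad w_I(r)=1+\frac{|r-r_I|}L.
\end{equation}

Let $\theta_s(r)=h_\sigma(r-s)$, and let $\Theta_{k,s}$ stand for any one of
\[
\theta_s,\qquad\frac{(r^2-r_I^2)\theta_s}{r_IL},\qquad\frac{\ell_0D\theta_s}{r_IL},\qquad\frac{\ell_0^2Z\theta_s}{r_IL},
\]
where the operators act on the $k$-th component. If $s\in I$ and $g_k(s)\ne0$, then $\Theta_{k,s}$ is supported in $J_s$ and is $O(\sigma)$, by \eqref{eq:U} and \eqref{eq:osc}. Let $v$ have components $v_k=\int_Ig_k(s)\Theta_{k,s}\,ds$. Since $|r-r_I|\le|r^2-r_I^2|/r_I$, the estimates \eqref{eq:S} reduce \eqref{eq:mol} to
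\begin{equation}\label{eq:N}
\mathcal N(v)\lesssim\ell^{1/2}L^{-\tau}|g_I|_p.
\end{equation}
We shall use Minkowski's inequality in the form $(\sum_k\|g_k\|_{L^p(I)}^2)^{1/2}\le|g_I|_p$.

For type (c) we choose $\mathcal N(v)=\ell^{1/2}\|v\|_2$. Here $\sigma\simeq1/L$, and \eqref{eq:N} follows from Young's inequality.

For types (a) and (b) we choose $\mathcal N(v)=\|\widehat v\|_{L^\infty(\Sigma)}$. Write $e=e_{k,E}$. Since $\sigma^{-1/2}L^{1/p'}=\ell_0^{1/2}L^{-\tau}$, it is enough to prove that
\begin{equation}\label{eq:coef}
\Big\|\int\Theta_{k,s}\,e\,dr\Big\|_{L^{p'}(\{s\in I:\,g_k(s)\ne0\})}\lesssim\sigma^{-1/2}L^{1/p'}.
\end{equation}
For type (b), the inner integral is at most $C\sigma\int_{J_s}|E-V_k|^{-1/4}$, by Lemma \ref{lem:eigen}. On the union of the intervals $J_s$, which has measure $O(L)$, we have $|V_k'|\ge\sigma/(4\ell_0)$. So \eqref{eq:coef} follows from Young's inequality and \eqref{eq:sublevel}.

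For type (a), we show that the inner integral is $O(\sigma^{-1/2})$. If $|E-V_k(s)|\ge2\sigma^2$, then $|e|\lesssim\sigma^{-1/2}$ on $J_s$, and this is clear. Otherwise
\[
|e''|=|E-V_k|\,|e|\lesssim|E-V_k|^{3/4}\lesssim\sigma^{3/2}\qquad\text{on }J_s.
\]
The first three choices of $\Theta_{k,s}$ are orthogonal to affine functions, so Taylor's formula bounds the integral by $C\sigma^{-2}\sigma^{3/2}$. For the fourth choice we have $\int(Z\theta_s)e=\int P\theta_se$, where $P(r)=E-2\omega^2r^2$ if $Z=Y$, and $P=E$ if $Z=H$. The function $P\theta_s$ is orthogonal to affine functions, and $|P|=|E-V_k+U_k|\lesssim r_IL\ell_0^{-2}$ on $J_s$. The same argument therefore applies. This proves \eqref{eq:mol}.

Finally, $\sum_Iw_I^{-3p'/4}\lesssim1$, and $\|w_I^{-1/4}\|_{L^{1/\tau}(dr)}\lesssim L^\tau$ because $\tau<1/4$. Two applications of H\"older's inequality give
\[
\Big|\sum_IF_I\Big|_p^p\lesssim\sum_I|w_I^{3/4}F_I|_p^p\lesssim\sum_I\big(L^\tau\|w_IF_I\|_2\big)^p\lesssim\big(\lambda\ell^{1/2}|g|_p\big)^p.
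\]

\emph{Step 5: the last two terms.}
By the support property of $S$, we may assume that $u$ is supported where $r$ lies in an interval of length $\ell$. Let $v$ be either of the two terms. Then $\|\widehat v\|_{L^\infty(\Sigma)}\lesssim\ell^{1/p'}|u|_p$. For $v=u-u^1$ this follows from \eqref{eq:sublevel} with $L=\ell$ and $\gamma=1/\ell$. For $v=u^1-\phi*u^1$ it follows from the bound $|e(s)-\phi*e(s)|\lesssim1$, valid where $u_k^1(s)\neq0$, which is proved as for type (a) with $\sigma=1$. Hence
\[
|Sv|_p\lesssim\ell^\tau\|Sv\|_2\lesssim\lambda\ell^{1/2}|u|_p.
\]
There are $O(\log(2\ell))$ terms in \eqref{eq:dec}, so \eqref{eq:flat} is proved.

\emph{Step 6: conclusion.}
Split $a=\sum_Ia_I$ according to intervals $I$ of length $\ell$. The function $S\beta(H)a_I$ is supported where $r\in7I$. By H\"older's inequality, \eqref{eq:flat} and \eqref{eq:bern},
\[
|S\beta(H)a_I|_{p_1}\lesssim\lambda\,\ell^{1/p_1-1/p}\,\ell^{1/2}\log(2\ell)\,|a_I|_{p_1},\qquad 1\le p_1\le p.
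\]
The quotient of a radius in $7I$ by a radius in the support of $a_I$ is $O(1+\omega\ell)$. So the factor $\lambda$ allows us to replace $|\cdot|_{p_1}$ by $\|\cdot\|_{p_1}$. We then sum over $I$, using the bounded overlap of the intervals $7I$. The choice $p_1=p$ gives \eqref{eq:A}. The choice $p_1=1$, with $p$ close to $4/3$, gives \eqref{eq:C}.

If $\omega=0$ and $a=K$, then Lemma \ref{lem:restr}(iii) and \eqref{eq:small} give $\|Su\|_2\lesssim|u|_1$. Thus $|S\beta(H)a_I|_p\lesssim\ell^{\tau(p)}|a_I|_1\lesssim\ell^{1/2}|a_I|_p$ for $1\le p\le2$, and we conclude in the same way.
\end{proof}

Interpolation now yields the gain announced in the introduction. We write $\|b\|_p^*=\|b\|_p$ if $\ell>1$, and $\|b\|_p^*=\|b\|_2$ if $\ell=1$.

\begin{prop}\label{prop:gain}
Let $1<p<\frac{2n}{n+1}$. If $n=3$ and $\omega>0$, assume also that $p<\frac43$. There is $\kappa>0$ such that, for pairs admissible at scale $\ell$,
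\begin{align*}
\|\B(K,f)\|_p&\lesssim\ell^{-\kappa}\|K\|_p^*\|f\|_p&&\text{if }b=K,\\
\|\chi(H)\B(K,f)\|_p&\lesssim\ell^{-\kappa}\|K\|_p\|f\|_p^*&&\text{if }b=f.
\end{align*}
\end{prop}

\begin{proof}
Let $F$ be the function on the left-hand side. By \eqref{eq:dom}, Proposition \ref{prop:key} applies to $F$ in both cases. Moreover, \eqref{eq:planch}, \eqref{eq:mK} and Lemma \ref{lem:restr} give
\begin{equation}\label{eq:B}
\|F\|_2\lesssim\ell^{1/2-n\tau(p_1)}\|a\|_2\|b\|_{p_1}^*,\qquad\tfrac43<p_1\le2,
\end{equation}
with no condition on the support of $a$. When $b=f$ and $\ell>1$, we have used that $\omega^2\ell^2\le E/16$ on the support of $\chi$. If $\omega=0$ and $b=K$, then \eqref{eq:B} holds for $1\le p_1\le2$.

For $\ell=1$ it suffices to interpolate between \eqref{eq:C} and \eqref{eq:B}. Let $\ell>1$. Bilinear interpolation between \eqref{eq:A}, with exponent $p_0$, and \eqref{eq:B} gives
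\[
\|F\|_s\lesssim\ell^{1/2-n\tau(s)+\eta}\|a\|_s\|b\|_s,\qquad\frac1{\tau(s)}=\frac1{\tau(p_0)}+\frac1{\tau(p_1)}.
\]
This covers $0<\tau(s)<\tau_*$, where $\tau_*=1/8$ in general and $\tau_*=1/6$ if $\omega=0$. On the other hand, $\|\beta(H)b\|_2\lesssim\ell^{-(n-1)/2}\|b\|_1$ by \eqref{eq:bern}, so \eqref{eq:C} gives
\[
\|F\|_1\lesssim\ell^{(5-2n)/4+\eta}\|a\|_1\|b\|_1.
\]

Interpolating once more, we obtain $\|F\|_p\lesssim\ell^{\Lambda(\tau(p))+\eta}\|a\|_p\|b\|_p$ for every $\eta>0$, where $\Lambda$ is the piecewise linear function with vertices
\[
\Big(0,\frac12\Big),\qquad\Big(\tau_*,\frac12-n\tau_*\Big),\qquad\Big(\frac12,\frac{5-2n}4\Big).
\]
If $n\ge4$ or $\omega=0$, then $\tau_*\ge\frac1{2n}$, and $\Lambda(\tau)<0$ for $\tau>\frac1{2n}$. If $n=3$ and $\tau_*=\frac18$, then $\Lambda(\tau)=\frac14-\tau$ for $\tau\ge\frac18$. These are the stated ranges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:osc} and \ref{th:lap}]
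Now $H$ is $H_1$ or $H_0$, and we assume that the supremum in the statement is at most $1$. For $H_1$ we treat even and odd functions separately. For $\zeta\in C_c^\infty((0,\infty))$ we write $\zeta_j=\zeta(4^{-j}H)$.

By \eqref{eq:dom} and scaling, $\av{\zeta_jf}\lesssim\Phi_j*\av f\lesssim M\av f$, where $\Phi_j=2^{jn}\Phi(2^j\cdot)$ and $M$ is the Hardy--Littlewood maximal operator. We also have
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_j\av{\zeta_jf}^2\Big)^{1/2}\Big\|_{L^s(d\mu)}\lesssim\|f\|_s,\qquad1<s<\infty.
\end{equation}
Indeed, the operators $\sum_j\pm\zeta_j$ are uniformly bounded on $L^s(\R^n)$ and commute with rotations. As in \cite{Rubio}, their $L^2(SO(n))$-valued extensions show that they are uniformly bounded on $L^{s,2}$, and \eqref{eq:LP} follows by averaging over the signs. Interpolation between $s=1$ and $s=2$ gives
\begin{equation}\label{eq:lp}
\Big\|\sum_j\zeta_jF_j\Big\|_s^s\lesssim\sum_j\|F_j\|_s^s,\qquad1\le s\le2.
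\end{equation}

It suffices to estimate finite sums $\sum_jm(H)\chi_j^3f$ for Schwartz functions $f$. For $H_1$, only $j\ge0$ occur. Fix $j$ and dilate by $2^j$, so that $4^{-j}H$ becomes $H_\omega$ with $\omega=4^{-j}$ or $\omega=0$. By Mehler's formula, $e^{-H_\omega}\delta_\iota$ is a multiple of the dilate of a test function, and its norm in $L^{p,2}$ is $O(1)$. Applying $e^{-H_\omega}$ once more, we see that the profile $K=m(4^jH_\omega)e^{-2H_\omega}\delta_\iota$ satisfies
\begin{equation}\label{eq:K}
\|K\|_s\lesssim2^{-jd},\qquad q\le s\le\infty,\quad d=n\Big(\frac1p-\frac1q\Big).
\end{equation}

Call a pair $(T,R)$ of numbers in $\{1,2,4,\dots\}$ \emph{inner} if $R=1$, or if $R<T$ and $\omega R\le1/8$. Otherwise call it \emph{outer}. Define
\[
A_{j,\ell}h=\sum_{R:\,(\ell,R)\text{ outer}}\B(K\one_{\Omega_\ell},h\one_{\Omega_R}),\qquad
W_{j,\ell}h=\sum_{T:\,(T,\ell)\text{ inner}}\B(K\one_{\Omega_T},h\one_{\Omega_\ell}).
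\]
Each of these expressions is $\B$ applied to a pair admissible at scale $\ell$, except for the term $\B(K\one_{\Omega_1},h\one_{\Omega_1})$. That term is supported in $|x|\le3$ and has $L^2$ norm $O(\|K\one_{\Omega_1}\|_2\|h\one_{\Omega_1}\|_2)$, by Lemma \ref{lem:restr}(i).

We return to the original variable and keep the same names for the operators. With $\xi(E)=\chi(E)e^{2E}\beta(E)^{-4}$, we have
\begin{equation}\label{eq:sum}
m(H)\chi_j^3=\sum_\ell\chi_j^2(A_{j,\ell}+W_{j,\ell})\xi_j.
\end{equation}

\emph{The case $p=q$: the operators $W_{j,\ell}$.}
By Proposition \ref{prop:gain} and \eqref{eq:K},
\[
\|\chi_jW_{j,\ell}\xi_jf\|_p^p\lesssim\ell^{-\kappa p}\int_{2^{-j}\Omega_{\max\{\ell,2\}}}(M\av f)^p\,dx.
\]
For $\ell=1$ we have used that $\Phi_j*\av f(x)\lesssim M\av f(y)$ whenever $|x|,|y|\le2^{1-j}$. For fixed $\ell$ these annuli are disjoint. So \eqref{eq:lp} and the maximal theorem give
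\[
\Big\|\sum_j\chi_j^2W_{j,\ell}\xi_jf\Big\|_p\lesssim\ell^{-\kappa}\|f\|_p.
\]

\emph{The case $p=q$: the operators $A_{j,\ell}$.}
We sum the scales with a logarithmic loss, in the spirit of \cite{See}. Write $2\ell=2^N$. The operator $A_{j,\ell}$ enlarges supports in $r$ by at most $2^{N-j}$, and its norm on $L^{p,2}$ is $O(\ell^{-\kappa})$. After decreasing $\kappa$, the same bound holds on $L^2$: use \eqref{eq:B} and \eqref{eq:K} with $\max\{p,\frac43\}<p_1<\frac{2n}{n+1}$.

Let $\|g\|_{p'}=1$, $g_j=\chi_j^2g$ and $G_j=A_{j,\ell}^*g_j$. Choose $\zeta\in C_c^\infty((0,\infty))$ equal to $1$ on the support of $\chi$, so that $\xi_j=\xi_j\zeta_j$. By duality and \eqref{eq:LP}, it is enough to bound
\[
\Gamma=\Big\|\sum_j\av{\xi_jG_j}^2\Big\|_{L^s(d\mu)},\qquad s=p'/2>1.
\]

Let $\mathbb E_j$ be the conditional expectation, for the measure $\mu$, with respect to the dyadic intervals of length $2^{-j}$. For radial $h\ge0$ we have $\Phi_j*h\simeq\Phi_j*\mathbb E_jh$, and hence $\av{\xi_jG_j}\lesssim M(\mathbb E_j\av{G_j})$. The Fefferman--Stein maximal inequality gives
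\[
\Gamma\lesssim\Big\|\sum_jh_j\Big\|_{L^s(d\mu)},\qquad h_j=\mathbb E_j(\av{G_j}^2).
\]
The Burkholder--Rosenthal inequality \cite[Section 21]{Bur} bounds the $L^s$ norm of a sum of nonnegative adapted functions by a multiple of the $L^s$ norm of the sum of their conditional expectations at the previous step, plus the $\ell^s(L^s)$ norm of the sequence. Applying it to each residue class of $j$ modulo $N$, we get
\[
\Gamma\lesssim N\Big\|\sum_j\mathbb E_{j-N}(\av{G_j}^2)\Big\|_{L^s(d\mu)}+N\Big(\sum_j\|G_j\|_{p'}^{p'}\Big)^{2/p'}.
\]

The last term is $O(N\ell^{-2\kappa})$, by the bound for $A_{j,\ell}$ on $L^{p,2}$ and \eqref{eq:LP}. If $I$ is an interval of length $2^{N-j}$, the $L^2$ bound and the support property give $\int_I\av{G_j}^2d\mu\lesssim\ell^{-2\kappa}\int_{3I}\av{g_j}^2d\mu$. Thus, for $v\ge0$,
\[
\int\mathbb E_{j-N}(\av{G_j}^2)\,v\,d\mu\lesssim\ell^{-2\kappa}\int\av{g_j}^2M_\mu v\,d\mu,
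\]
where $M_\mu$ is the uncentred maximal operator of the doubling measure $\mu$. It is bounded on $L^{s'}(d\mu)$, so \eqref{eq:LP} shows that the first term is also $O(N\ell^{-2\kappa})$. Therefore
\[
\Big\|\sum_j\chi_j^2A_{j,\ell}\xi_jf\Big\|_p\lesssim\ell^{-\kappa}(\log2\ell)^{1/2}\|f\|_p.
\]
Summing over $\ell$ in \eqref{eq:sum} completes the case $p=q$.

\emph{The case $p<q$.}
We apply the preceding estimates with exponent $q$ to a single $j$. By \eqref{eq:K}, $\|m(H)\chi_j^3f\|_q\lesssim2^{-jd}\|\zeta_jf\|_q$. Hence \eqref{eq:lp} gives
\[
\Big\|\sum_jm(H)\chi_j^3f\Big\|_q\lesssim\Big(\sum_j2^{-jdq}\|\zeta_jf\|_q^q\Big)^{1/q}\lesssim\Big\|\sum_j2^{-jd}\Phi_j*\av f\Big\|_{L^q(\R^n)}.
\]
Since $\sum_j2^{-jd}\Phi_j(x)\lesssim|x|^{d-n}$, the Hardy--Littlewood--Sobolev inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\emph{Proof of (i).}
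Let $\psi$ be the normalized radial eigenfunction of $H_1$ with a large eigenvalue $E$ and $\psi(0)>0$, and take $m=\one_{\{E\}}$. The norm of $m(H_1)$ is at least $\|\psi\|_p\|\psi\|_{p'}$.

The odd test functions are annihilated. The even ones are multiples of $e^{-tH_1}\delta_0$, whose image is $e^{-tE}\psi(0)\psi$. Moreover, $\|e^{-tH_1}\delta_0\|_p$ is comparable to $t^{-n/(2p')}$ for $t\le1$ and to $e^{-nt}$ for $t\ge1$. So the supremum in Theorem \ref{th:osc} is $O(E^{-n/(2p')}\psi(0)\|\psi\|_p)$.

The inequality would therefore imply that $\psi(\cdot/\sqrt E)/\psi(0)$ is bounded in $L^{p'}(d\mu)$. By the Mehler--Heine formula and Fatou's lemma, $r^{-\alpha}J_\alpha(r)$ would belong to $L^{p'}(d\mu)$. This is false for $p'\le2n/(n-1)$.

\medskip
\emph{Proof of (ii).}
By the closed graph theorem, it suffices to find multipliers whose norms on radial functions stay bounded while their norms on $L^{p,2}$ do not. Fix $N$. The functions $c\mapsto\sqrt{k^2+c}$ are analytic and linearly independent, so there is $c>0$ for which the numbers $\lambda_k=\sqrt{k^2+c}$, $1\le k\le N$, are rationally independent. Take $\phi\in C_c^\infty((-1,1))$ with $\phi(0)=1$, signs $\varepsilon_k$, and
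\[
m(\lambda^2)=\sum_{k=1}^N\varepsilon_k\phi(T(\lambda-\lambda_k)),\qquad\lambda\ge0,
\]
where $T$ is large in terms of $N$.

We first bound the norm on $L^{p,2}$ from below. For a harmonic of degree $j$, choose $R_j$ with $((\alpha+j)^2-\frac14)R_j^{-2}=c$. After translation by $R_j$, the corresponding radial operators converge to $-\partial_r^2+c$ on $C_c^\infty(\R)$ as $j\to\infty$, and hence in the strong resolvent sense. By Fatou's lemma, the norm of $m(H_0)$ on $L^{p,2}$ dominates the norm of $m(\xi^2+c)$ as a Fourier multiplier on $L^p(\R)$. By de Leeuw's restriction theorem \cite{dL}, it also dominates
\[
\Big\|\sum_{k=1}^N\varepsilon_ke^{ikx}\Big\|_{L^p(\mathbb T)}\Big/\Big\|\sum_{k=1}^Ne^{ikx}\Big\|_{L^p(\mathbb T)}.
\]
By Khintchine's inequality, this quotient is $\gtrsim N^{\tau(p)}$ for suitable signs.

We now bound the norm on radial functions. Put $\gamma=(n-1)\tau(p)$; our hypothesis means that $\gamma p'<1$. Write
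\[
\mathcal J(x)=\sqrt xJ_\alpha(x)=\sum_\pm e^{\pm ix}(a_\pm+\rho_\pm(x)),\qquad |x^l\rho_\pm^{(l)}(x)|\le C_l(1+x)^{-1},
\]
with constants $a_\pm$. After a dilation by $T$, the operator acts on $L^p(r^{\gamma p}dr)$ with kernel $T\int m(\lambda^2)\mathcal J(\lambda Tr)\mathcal J(\lambda Ts)\,d\lambda$. This kernel is a fixed linear combination of the four terms
\[
\varphi(\pm r\pm s)\sum_k\varepsilon_ke^{iT\lambda_k(\pm r\pm s)},\qquad\varphi(x)=\int\phi(u)e^{iux}\,du,
\]
plus an error bounded, for every $M$, by $C_{N,M}(1+|r-s|)^{-M}\big((1+Tr)^{-1}+(1+Ts)^{-1}\big)$.

For $1\le\varrho<\infty$, $a>-1$ and $T$ large, we have
\[
\int_l^{l+1}\Big|\sum_kz_ke^{iT\lambda_kr}\Big|^\varrho r^a\,dr\le C(1+l)^a\Big(\sum_k|z_k|^2\Big)^{\varrho/2},\qquad l=0,1,\dots,
\]
with $C$ independent of $N$. For $l=0$ this follows from Weyl's equidistribution theorem and Khintchine's inequality, uniformly in $z$ by compactness. For $l\ge1$ it reduces by translation to the case $l=a=0$.

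Restrict the four main terms to $[l,l+1]\times[l',l'+1]$, and separate the variables in $\varphi(\pm r\pm s)$ by a Fourier series. Apply the last inequality with $(\varrho,a)=(p,\gamma p)$ in $r$, and with $(\varrho,a)=(p',-\gamma p')$ in $s$. The norm of this block is at most
\[
C_M(1+|l-l'|)^{-M}(1+l)^\gamma(1+l')^{-\gamma}.
\]
By H\"older's inequality and dominated convergence, the error satisfies the same bound once $T$ is large. Summing the blocks, we find that the norm on radial functions is bounded independently of $N$. \qed

\section{Proofs of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
We use a function of Sonin type; see \cite{Kra} for related bounds. By scaling we may take $\omega=1$. The case $\omega=0$ follows by letting $\omega\to0$ with the Mehler--Heine formula.

Let $\varphi$ be a real normalized eigenfunction, $c=\nu_k^2-\frac14$ and $Q=E-V_k$, so that $\varphi''=-Q\varphi$. The function $Q$ is concave, and it is positive on an interval $(r_-,r_+)$ with $r_+^2+r_-^2=E$ and $r_+r_-=\sqrt c$. The length $d$ of this interval satisfies
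\[
d^2=E-2\sqrt c=\sup Q\ge2.
\]
The function $g=Q^{-1/2}$ is convex on $(r_-,r_+)$, so $G=\{|g'|\le1\}$ is an interval. On the middle fifth of $(r_-,r_+)$, concavity gives $Q\ge2d^2/5$ and $|Q'|\le5Q/(2d)$. There $|g'|\le\frac12(\frac52)^{3/2}d^{-2}<1$, so the middle fifth lies in $G$.

Put $W=\varphi'^2+Q\varphi^2$ and $\mathcal E=gW-g'\varphi\varphi'$. Then
\[
W'=Q'\varphi^2,\qquad\mathcal E'=-g''\varphi\varphi',\qquad2|\varphi\varphi'|\le gW.
\]
On $G$ we have $\mathcal E\simeq gW$ and $|\mathcal E'|\le g''\mathcal E$. Since $\int_Gg''\le2$, the function $gW$ is comparable on $G$ to a constant $A$. From $\int\varphi'^2=\int Q\varphi^2\le d^2$ we get $\int_GW\le2d^2$, while the integral of $W$ over the middle fifth is $\gtrsim Ad^2$. Hence $A\lesssim1$, and $Q^{1/2}\varphi^2\le gW\lesssim1$ on $G$.

Let $r_1$ be the right endpoint of $G$ and $t=Q(r_1)^{1/2}$. Then $Q'(r_1)=-2t^3$, so $r_+-r_1\le1/(2t)$. On $[r_1,\infty)$ the function $W$ decreases to zero, and thus $0\le W\lesssim t$. On $[r_1,r_+]$ it follows that $\varphi'^2\lesssim t$, then that $\varphi^2\lesssim1/t$, and so $Q^{1/2}\varphi^2\lesssim1$.

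For $r>r_+$, the inequality $W\ge0$ gives $|Q|^{1/2}\varphi^2\le|\varphi\varphi'|$. There $(\varphi\varphi')'=\varphi'^2-Q\varphi^2\ge0$, and $\varphi\varphi'$ vanishes at infinity. Therefore $|\varphi\varphi'|\le|\varphi\varphi'|(r_+)\lesssim1$.

If $c>0$, the same argument works to the left of $G$, because $W$ and $\varphi\varphi'$ tend to zero at the origin. If $c=0$, then $G$ reaches the origin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:restr}]
By the inequalities of H\"older and Minkowski, it suffices to show that $\|e_{k,E}\|_{L^{p'}(0,R)}\lesssim E^{-1/4}R^{1/p'}$. In case (iii) this follows from the boundedness of $\sqrt xJ_\alpha(x)$.

For (ii) we use the identities
\[
\tfrac12rV_k'=2\omega^2r^2-V_k,\qquad\big(\tfrac12rV_k'\big)^2=V_k^2-4\omega^2\big(\nu_k^2-\tfrac14\big).
\]
They show that, for some $\theta=\theta(n)>0$, we have $|V_k'|\gtrsim E/R$ on $\{r\le R:|V_k-E|\le\theta E\}$. If $\omega^2R^2\le E/16$, this follows from the first identity. For a profile it follows from the second, since $2\omega\nu\le\frac\nu{\nu+1}E$. Now we apply Lemma \ref{lem:eigen}, together with \eqref{eq:sublevel} on this set.

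In case (i) it remains to consider $\omega^2R^2>E/16$. Then $\|e_{k,E}\|_{L^2}^2\le(4\omega)^{-1}\le RE^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:support}]
The case $\omega=0$ is clear, and otherwise we may take $\omega=1$. Put $u=(|x|^2+|y|^2)/2$ and $t=x\cdot y$. By Mehler's formula \cite{Than}, the kernel of the projection onto the eigenvalue $n+2i$ is the coefficient of $w^i$ in
\[
\pi^{-n/2}(1-w^2)^{-n/2}\exp\Big(-\frac{1+w^2}{1-w^2}\,u+\frac{2w}{1-w^2}\,t\Big).
\]
This function solves the Klein--Gordon equation $\Psi_{tt}-\Psi_{uu}+\Psi=0$.

Suppose first that $m_K$ has finite support. Then the kernel of $m_K(H)$ is a solution $\Psi(u,t)$ of this equation, with parity $(-1)^\iota$ in $t$. Moreover, $K(x)=\Psi(|x|^2/2,0)$ if $\iota=0$, and $K(x)=-x_1\Psi_t(|x|^2/2,0)$ if $\iota=1$. Riemann's formula gives
\[
|\Psi(u,t)|\le C(t)\sup_{|v-u|\le|t|}\big(|\Psi(v,0)|+|\Psi_t(v,0)|\big),
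\]
with $C(t)$ locally bounded. Since $2(u\pm t)=|x\pm y|^2$, the right-hand side involves $K$ only at radii between $\big||x|-|y|\big|$ and $|x|+|y|$.

If $K$ is smooth and compactly supported, the partial sums of its expansion converge in the Schwartz topology. Hence their Cauchy data converge uniformly on $v\ge0$, and the assertion follows from the last inequality. The general case follows by approximation in $L^2$, because $\sup|m_K|\lesssim\|K\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
A direct computation gives
\[
[H,X]=-4D,\qquad[H,D]=2Y,\qquad[H,Y]=8\omega^2D.
\]
Let $\omega>0$ and $A_\pm=Y\pm2\omega D$. Then $[H,A_\pm]=\pm4\omega A_\pm$, and so
\[
A_\pm m(H)=m(H\mp4\omega)A_\pm=\big(m^\circ(H)\mp4\omega m'(H)\big)A_\pm.
\]
Subtracting these two identities gives the formula for $Dm(H)$. Adding them gives $Ym(H)=m^\circ(H)Y-8\omega^2m'(H)D$, which is the formula for $Xm(H)$ because $X=(H-Y)/(2\omega^2)$. For $\omega=0$, \eqref{eq:comm} is Leibniz's rule on the Fourier transform side.

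The identities extend to tempered distributions. We apply them to $\delta_\iota$, for which
\[
X\delta_\iota=0,\qquad D\delta_\iota=-(\nu+1)\delta_\iota,\qquad Y\delta_\iota=H\delta_\iota,
\]
and obtain \eqref{eq:diff}. Finally, the first identity in \eqref{eq:comm} can be written as
\[
Xm(H)=m^\circ(H)X+4m'(H)D-4m''(H)H.
\]
Together with \eqref{eq:diff}, this gives \eqref{eq:leib}.
\end{proof}

\end{document}
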